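\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem*{Thm}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\aorb}{\overline{\operatorname{Orb}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

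\begin{document}

\title[Semigroups of scalars and hypercyclic subsets]{$\Gamma$-supercyclicity: semigroups of scalars and hypercyclic subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charpentier, Ernst and Menet determined the sets of scalars $\Gamma$ for which $\Gamma$-supercyclicity implies hypercyclicity. For every multiplicative semigroup $\Lambda$, we determine the sets $\Gamma$ for which $\Gamma$-supercyclicity implies $\Lambda$-supercyclicity among operators whose adjoint has no eigenvalue, and we show that a somewhere dense $\Gamma$-orbit is already enough. For such an operator $T$, a vector $x$ is hypercyclic as soon as the orbit of an annulus of multiples of $x$ is somewhere dense, and $\{2^jT^nx:\,j\in\Z,\,n\ge0\}$ is dense as soon as $x$ is supercyclic. We also characterize the hypercyclic subsets and the Bourdon-Feldman subsets of every separable infinite-dimensional complex Banach space, which answers questions of Charpentier and Ernst. Finally, we show that for arbitrary sets $\Lambda$ the comparison is governed by the supercyclicity of $T\oplus T$.
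\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

\subsection{Introduction}

Throughout the paper, $X$ is a separable infinite-dimensional complex Fr\'echet space and $L(X)$ is the set of continuous linear operators on $X$. The reader may think of a Banach space. Given $T\in L(X)$ and $C\subset X$, we write $\orb(C,T)=\{T^nx:\,x\in C,\,n\geq0\}$, and $\sigma_p(T^*)$ for the set of eigenvalues of the adjoint of $T$. If $\Gamma$ is a set of scalars and $\orb(\Gamma x,T)$ is dense in $X$, then the vector $x$ and the operator $T$ are called \emph{$\Gamma$-supercyclic}. The choices $\Gamma=\{1\}$ and $\Gamma=\C$ give hypercyclicity and supercyclicity, for which we refer to \cite{BM,GEP}. The scalar $0$ has no effect on density, so our sets of scalars will be non-empty subsets of $\C^*=\C\setminus\{0\}$. We put $|\Gamma|=\{|\gamma|:\,\gamma\in\Gamma\}$, and $\T$ is the unit circle.

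Le\'on-Saavedra and M\"uller \cite{LM} proved that $\T$-supercyclic vectors are hypercyclic, and Bourdon and Feldman \cite{BF} proved that somewhere dense orbits are dense. Both results were extended in \cite[Theorems A and B]{CEM}.

\begin{Thm}[\textbf{Charpentier-Ernst-Menet Theorem}]
The density of $\orb(\Gamma x,T)$ forces $x$ to be hypercyclic, for all Banach space operators $T$ and all $x$, if and only if $\Gamma$ is bounded and bounded away from $0$. Its somewhere density does so if and only if, in addition, $|\Gamma|$ is nowhere dense in $\R$.
\end{Thm}

Li, Ruan and Yang \cite{LRY} have recently carried the first assertion over to F-spaces and applied it to weighted orbits. The gap between the two assertions comes from operators of the form $e^{i\theta}\oplus S$, whose adjoint has an eigenvalue. The theorem does not say whether there is any other obstruction.

\begin{question}\label{q1}
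Suppose that $\sigma_p(T^*)=\emptyset$ and that $\orb([a,b]\T x,T)$ is somewhere dense, where $0<a<b<\infty$. Must $x$ be hypercyclic?
\end{question}

At the other end of the scale, \cite[Question 3]{CEM} asks which sets of scalars suffice for supercyclicity. If $\sigma_p(T^*)=\emptyset$, then supercyclic vectors are $(0,\infty)$-supercyclic \cite{LM}. Shkarin \cite{Sh} treated the set $(0,\infty)$ for all operators, and \cite[Theorem C]{CEM} treats all sets when $T^*$ has an eigenvalue of modulus $1$. These results and the first half of the theorem above belong to one comparison problem.

\begin{question}\label{q2}
For which pairs $(\Gamma,\Lambda)$ does $\Gamma$-supercyclicity imply $\Lambda$-supercyclicity?
\end{question}

Charpentier and Ernst \cite{CE} went in another direction and replaced $\Gamma x$ by an arbitrary set. They call a set $C\subset X$ with $C\setminus\{0\}\neq\emptyset$ a \emph{hypercyclic subset} if every $T\in L(X)$ for which $\orb(C,T)$ is dense is hypercyclic. They call it a \emph{Bourdon-Feldman subset} if the same holds with ``somewhere dense'' in place of ``dense''. A \emph{vector annulus} is a set $[a,b]\T x$ with $x\in X$ and $0<a\le b<\infty$.

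\begin{Thm}[\textbf{Charpentier-Ernst Theorem}]
A finite-dimensional subset $C$ of a separable infinite-dimensional Hilbert space is a hypercyclic subset if and only if $C\setminus\{0\}$ is non-empty and is covered by finitely many vector annuli. A subset of such a space is not hypercyclic if it contains a linearly independent sequence whose closed span has infinite codimension.
\end{Thm}

They obtained a parallel result for Bourdon-Feldman subsets, and proved that finite unions of vector annuli are hypercyclic subsets in any Banach space. Their counterexamples rely on Hilbert space geometry. The remaining infinite-dimensional subsets of a Hilbert space, and the case of other spaces, are left open in \cite[Questions 6 and 7]{CE}.

\begin{question}\label{q3}
What are the hypercyclic subsets and the Bourdon-Feldman subsets of a given Banach or Fr\'echet space?
\end{question}

\subsection{Statements of the main results}

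We compare sets of scalars in the following way.

\begin{definition}
We write $\Gamma\preceq\Lambda$ if $\Gamma\subset K\Lambda$ for some compact set $K\subset\C^*$. Equivalently, the function $t\mapsto\dist(t,\log|\Lambda|)$ is bounded on $\log|\Gamma|$.
\end{definition}

Thus $\Gamma\preceq\{1\}$ means that $\Gamma$ is bounded and bounded away from $0$. Our main result answers Question \ref{q1}, and it answers Question \ref{q2} for every $\Gamma$ when $\Lambda$ is a \emph{semigroup}, that is, when $\Lambda\Lambda\subset\Lambda$.

\begin{theoA}
Let $\Gamma$ and $\Lambda$ be non-empty subsets of $\C^*$, where $\Lambda$ is a semigroup.
\begin{enumerate}
\item The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma\preceq\Lambda$;
\item for every $X$, every $T\in L(X)$ with $\sigma_p(T^*)=\emptyset$ and every $x\in X$, if $\orb(\Gamma x,T)$ is somewhere dense then $x$ is $\Lambda$-supercyclic for $T$;
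\item every $\Gamma$-supercyclic operator $T$ on $\ell^2$ with $\sigma_p(T^*)=\emptyset$ is $\Lambda$-supercyclic.
\end{enumerate}
\item Let $T\in L(X)$, let $\alpha\in\sigma_p(T^*)$, and suppose that $\orb(\Gamma x,T)$ is somewhere dense. Then $x$ is $\Lambda$-supercyclic for $T$ if and only if $\{\lambda\alpha^n:\,\lambda\in\Lambda,\,n\ge0\}$ is dense in $\C$.
\end{enumerate}
\end{theoA}

The case $\Lambda=\{1\}$ strengthens the sufficiency in both halves of the Charpentier-Ernst-Menet Theorem.

\begin{corollary}\label{cor-annulus}
Let $\Gamma$ be bounded and bounded away from $0$, and suppose that $\orb(\Gamma x,T)$ is somewhere dense. If $x$ is not hypercyclic for $T$, then $T^*$ has an eigenvalue of modulus $1$, the set $|\Gamma|$ is somewhere dense in $\R$, and $\orb(\Gamma x,T)$ is not dense.
\end{corollary}

\begin{remark}
(1) The case $\Gamma=\C^*$ improves the positive supercyclicity theorem of \cite{LM}, since the half-line can be replaced by a discrete group. For instance, if $\sigma_p(T^*)=\emptyset$ and $x$ is supercyclic, then $\{2^jT^nx:\,j\in\Z,\,n\ge0\}$ is dense.\\
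(2) For the preorder $\preceq$, every semigroup is equivalent to exactly one of $\{1\}$, $\{2^j:j\ge0\}$, $\{2^j:j\le0\}$ and $\{2^j:j\in\Z\}$. So, when $\sigma_p(T^*)=\emptyset$, semigroups of scalars give exactly four notions, and each of them obeys a Bourdon-Feldman theorem.
\end{remark}

Our second result answers Question \ref{q3} in all Banach spaces, with no assumption on $C$.

\begin{theoB}
Suppose that $X$ admits a continuous norm, and let $C\subset X$ with $C\setminus\{0\}\neq\emptyset$.
\begin{enumerate}
\item $C$ is a hypercyclic subset if and only if $C\setminus\{0\}\subset\Gamma_1x_1\cup\dots\cup\Gamma_Nx_N$ for some $x_1,\dots,x_N\in X$ and some sets $\Gamma_i$ which are bounded and bounded away from $0$.
\item $C$ is a Bourdon-Feldman subset if and only if such a covering exists with every $|\Gamma_i|$ nowhere dense in $\R$.
\end{enumerate}
\end{theoB}

The assumption on $X$ cannot be dropped, see Remark \ref{rem-omega}.

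One would like to remove the semigroup assumption from Theorem A, at least for the implication (i)$\Rightarrow$(iii). Our last result identifies the obstruction. It is an analogue, for scalars, of the characterization of weak mixing by syndetic sequences of powers due to Grivaux \cite{Gr} and to Peris and Saldivia \cite{PS}.

\begin{theoC}
Let $T\in L(X)$ be supercyclic and consider the following assertions:
\begin{enumerate}[(i)]
\item $T\oplus T$ is supercyclic;
\item for all non-empty $\Gamma,\Lambda\subset\C^*$ with $\Gamma\preceq\Lambda$, if $T$ is $\Gamma$-supercyclic then $T$ is $\Lambda$-supercyclic;
\item $T$ is $\Lambda$-supercyclic for every $\Lambda$ such that $\Lambda\cup(-\Lambda)=\C^*$.
\end{enumerate}
Then {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}. If $X$ is a Banach space and $\|T\|<1$, the three assertions are equivalent. In particular, there are a supercyclic operator $T$ on $\ell^2$ with $\sigma_p(T^*)=\emptyset$ and a set $\Lambda$ with $\Lambda\cup(-\Lambda)=\C^*$ such that $T$ is not $\Lambda$-supercyclic.
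\end{theoC}

\begin{remark}
Theorem C and Proposition \ref{prop-shift} answer Question \ref{q2} for arbitrary pairs among operators such that $T\oplus T$ is supercyclic: in this class, every $\Gamma$-supercyclic operator is $\Lambda$-supercyclic if and only if $\Gamma\preceq\Lambda$. In the larger class where $\sigma_p(T^*)=\emptyset$, this condition is necessary but not sufficient, and we do not obtain a full description when $\Lambda$ is not a semigroup.
\end{remark}

The proof of Theorem A starts from the compact group method of \cite{LM}, as developed by Shkarin \cite{Sh} and Matheron \cite{Ma}, and applied to the modulus of the scalars in \cite{CEM}. In our situation this method produces a continuous, positively homogeneous, $T$-invariant function, which winding numbers alone do not exclude. The new step is Proposition \ref{prop-key}: the logarithm of such a function would satisfy a Jensen-type formula, and this contradicts the minimum principle.

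Sections 2 and 3 contain the necessity and the sufficiency parts of Theorem A. Theorem B is proved in Section 4 and Theorem C in Section 5. We shall use the following standard facts.

\begin{enumerate}
\item[(F1)] If $\orb(\C x,T)$ is somewhere dense, then $x$ is supercyclic \cite{BF}.
\item[(F2)] If $\mathcal F\subset L(X)$ and $\{(u,Ru):\,u\in X,\,R\in\mathcal F\}$ is dense in $X\times X$, then $\{Rx:\,R\in\mathcal F\}$ is dense for some $x\in X$. This is Birkhoff's Baire category argument, see \cite{GEP}.
\item[(F3)] A finite union of lines is closed and nowhere dense in $X$. Hence, if $\orb(\Gamma x,T)$ is dense in an open set $U$, then every point of $U$ is a limit of vectors $\gamma_kT^{n_k}x$ with $\gamma_k\in\Gamma$ and $n_k\to\infty$. In particular, if $x$ is $\Gamma$-supercyclic then so is $cT^nx$ for all $c\in\C^*$ and $n\ge0$, and the $\Gamma$-supercyclic vectors are dense.
\end{enumerate}

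\section{Theorem A - Necessity part}

In Theorem A (1), the implication (ii)$\Rightarrow$(iii) is trivial. The implication (iii)$\Rightarrow$(i) follows from the next proposition, in which $\Lambda$ need not be a semigroup. The computation is of the kind introduced by Salas \cite{Sa}; see \cite{AK} for general criteria for the $\Gamma$-supercyclicity of translations.

\begin{proposition}\label{prop-shift}
If $\Gamma\not\preceq\Lambda$, there is an operator $T$ on a separable infinite-dimensional Hilbert space such that $T\oplus T$ (hence also $T$) is $\Gamma$-supercyclic, $\sigma_p(T^*)=\emptyset$, and $T$ is not $\Lambda$-supercyclic.
\end{proposition}

\begin{proof}
The function $d(t)=\dist(t,\log|\Lambda|)$ is $1$-Lipschitz, and there are $\gamma_k\in\Gamma$ with $d(\log|\gamma_k|)\to\infty$. After passing to a subsequence, there is $\varepsilon\in\{-1,1\}$ such that $n_k:=\lfloor\varepsilon\log|\gamma_k|\rfloor$ is positive and tends to $\infty$. For $j\in\Z$ put $w_j=\exp(-d(\varepsilon|j|))$. Then
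\begin{equation}\label{eq-weight}
w_{-j}=w_j,\qquad e^{-1}\le w_{j+1}/w_j\le e,\qquad w_{n_k}\to0.
\end{equation}
Let $H$ be the space of sequences $(u_j)_{j\in\Z}$ with $\|u\|^2=\sum_j|u_j|^2w_j^2<\infty$, and let $(e_j)$ be its canonical basis. By \eqref{eq-weight}, the shift $Be_j=e_{j-1}$ is an invertible operator on $H$, and $B^{\pm n_k}u\to0$ for every finitely supported $u$. We set $T=e^{-\varepsilon}B$.

We have $\gamma_kT^{n_k}=b_kB^{n_k}$ with $e^{-1}\le|b_k|\le e$. So, for finitely supported $u$ and $v$,
\[
u+b_k^{-1}B^{-n_k}v\to u\quad\text{and}\quad \gamma_kT^{n_k}\big(u+b_k^{-1}B^{-n_k}v\big)\to v.
\]
Applying this in each of the two coordinates, we deduce from (F2) that $T\oplus T$ is $\Gamma$-supercyclic. If $f$ were an eigenvector of $T^*$, then $f\oplus f$ would map a dense subset of $H\oplus H$ into a line of $\C^2$. Hence $\sigma_p(T^*)=\emptyset$.

Suppose that $u$ is $\Lambda$-supercyclic for $T$, and fix $j$ with $u_j\ne0$. By (F3), there are $\lambda_k\in\Lambda$ and $m_k\to\infty$ with $\lambda_kT^{m_k}u\to e_0$. Put $c_k=|\lambda_k|e^{-\varepsilon m_k}$. The coordinate of index $0$ gives $c_k|u_{m_k}|\to1$. As $|u_{m_k}|w_{m_k}\to0$, we get $w_{m_k}/c_k\to0$. The coordinate of index $j-m_k$ gives $c_k|u_j|w_{j-m_k}\to0$, so $c_kw_{m_k}\to0$ by \eqref{eq-weight}. These two limits contradict the inequality
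\[
\max(c_k,1/c_k)=\exp\big|\log|\lambda_k|-\varepsilon m_k\big|\ge\exp d(\varepsilon m_k)=1/w_{m_k}.\qedhere
\]
\end{proof}

\section{Theorem A - Sufficiency part}

Up to and including Corollary \ref{cor-discrete}, we fix $T\in L(X)$ with $\sigma_p(T^*)=\emptyset$ and a supercyclic vector $x$ for $T$. Let $P=\C[z]$ and $P_*=P\setminus\{0\}$, and let
\[
M=\{cz^n:\,c\in\C^*,\,n\ge0\}
\]
be the semigroup of monomials. By the Hahn-Banach Theorem, $T-a$ has dense range for every $a\in\C$. So, for $p\in P_*$, the operator $p(T)$ has dense range and $p(T)x$ is supercyclic. In particular the map $p\mapsto p(T)x$ is injective. We give $P$ the metrizable locally convex topology for which this map is an embedding into $X$. Then:
\begin{enumerate}[(a)]
\item for every $p\in P$, the map $q\mapsto pq$ is continuous on $P$;
\item for every $p\in P_*$, the set $Mp$ is dense in $P$;
\item $P_*$ is path connected, locally path connected and simply connected.
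\end{enumerate}
Property (c) holds for the complement of $0$ in any Hausdorff topological vector space of real dimension at least $3$, see \cite[Lemma 3.2]{Sh}.

\begin{proposition}\label{prop-key}
Let $L:P_*\to\R$ be continuous and satisfy $L(pq)=L(p)+L(q)$ for all $p,q\in P_*$. Then $L=0$.
\end{proposition}

\begin{proof}
The restriction of $L$ to the constants is a continuous homomorphism from $\C^*$ to $\R$, so $L(c)=\tau\log|c|$ for some $\tau\in\R$. If $\tau=0$, then $L$ maps the dense set $M$, and hence all of $P_*$, into the closed discrete set $\Z L(z)$. By connectedness, $L$ is then constant, equal to $L(1)=0$.

We assume that $\tau\neq0$ and look for a contradiction. Dividing $L$ by $\tau$, we may suppose that $\tau=1$. Let $\rho=e^{-L(z)}$. Replacing $T$ by $\rho T$, that is, taking $\rho z$ as the new variable, we may also suppose that $L(z)=0$. Thus $L(cz^n)=\log|c|$.

For a non-constant polynomial $p$ and $s\in\R$, define
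\[
J(p,s)=\frac1{2\pi}\int_0^{2\pi}L\big(p-e^{s+i\theta}\big)\,d\theta,\qquad h(s)=J(z,s).
\]
The integrand is jointly continuous in $(p,s,\theta)$, so $J$ is jointly continuous on $(P\setminus\C)\times\R$. For $c\in\C^*$ we have
\begin{equation}\label{eq-hom}
J(cp,s)=\log|c|+J(p,s-\log|c|).
\end{equation}
Next we apply $L$ to the factorization
\[
z^n-e^{s+i\theta}=\prod_{j=0}^{n-1}\big(z-e^{s/n}e^{i(\theta+2\pi j)/n}\big)
\]
and integrate over $\theta\in[0,2\pi]$. This gives
\begin{equation}\label{eq-power}
J(z^n,s)=n\,h(s/n),\qquad n\ge1.
\end{equation}

Let $p$ be non-constant with $L(p)=0$. By (F3), there are monomials $c_kz^{n_k}\to p$ with $n_k\to\infty$. Since $\log|c_k|=L(c_kz^{n_k})\to0$, we may replace $c_k$ by $c_k/|c_k|$ and assume that $|c_k|=1$. By \eqref{eq-hom}, \eqref{eq-power} and the continuity of $J$,
\begin{equation}\label{eq-limit}
J(p,s)=\lim_{k\to\infty} n_k\,h(s_k/n_k)\quad\text{whenever } s_k\to s.
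\end{equation}
By (a) we also have $c_kz^{n_k+1}\to zp$. Taking $s_k=n_ks/(n_k+1)$ in \eqref{eq-limit}, we obtain
\[
J(zp,s)=\lim_{k\to\infty}(n_k+1)\,h\Big(\frac{s}{n_k+1}\Big)
=\lim_{k\to\infty}\frac{n_k+1}{n_k}\;n_k\,h\Big(\frac{s_k}{n_k}\Big)=J(p,s).
\]
This applies in particular to $p=z,z^2,\dots$, so $J(z^n,s)=J(z,s)$. In view of \eqref{eq-power},
\begin{equation}\label{eq-scale}
n\,h(s/n)=h(s),\qquad n\ge1,\ s\in\R.
\end{equation}
Now \eqref{eq-limit} with $s_k=s$ shows that $J(p,s)=h(s)$ for every non-constant $p$ with $L(p)=0$.

By continuity of $L$ at $z$, we have $h(s)\to L(z)=0$ as $s\to-\infty$. For $s<0$, \eqref{eq-scale} then gives $h(s)=\lim_n h(ns)/n=0$. Using \eqref{eq-hom} once more, we conclude that for every non-constant $p$,
\begin{equation}\label{eq-jensen}
J(p,s)=L(p)+J\big(e^{-L(p)}p,\,s-L(p)\big)=L(p)\quad\text{if } s<L(p).
\end{equation}

Consider the continuous function $u(a)=L(z-a)$ on $\C$. By \eqref{eq-jensen} with $p=z-a$, the mean of $u$ over any circle with centre $a$ and radius less than $e^{u(a)}$ equals $u(a)$. On the other hand,
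\[
u(a)=\log|a|+L(1-z/a)\to+\infty\quad\text{as }|a|\to\infty,
\]
because $1-z/a\to1$ in $P$. So $u$ attains its minimum on a non-empty compact subset of $\C$. By the mean value property this subset is also open, which is impossible.
\end{proof}

For homomorphisms which are trivial on the constants, the next result is due to Shkarin \cite[Corollary 4.2]{Sh}. The reduction to a character in its proof is the argument of \cite{LM,Sh}.

\begin{proposition}\label{prop-group}
Let $G$ be a compact metrizable abelian group and let $\varphi:M\to G$ be a homomorphism with dense range. Then $\{(m,\varphi(m)):\,m\in M\}$ is dense in $P\times G$.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of this set and let $H=\{g\in G:\,(1,g)\in Z\}$. The set $H$ is closed and contains the identity. By (a), $Z$ is invariant under $(p,g)\mapsto(mp,\varphi(m)g)$ for each $m\in M$. So if $g'\in H$, then $(m,\varphi(m)g')\in Z$ for all $m\in M$. Passing to the closure, we get $(p,gg')\in Z$ whenever $(p,g)\in Z$. It follows that $H$ is a closed subsemigroup of the compact group $G$, hence a subgroup. If $H=G$, then $M\times G\subset Z$ and we are done.

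Suppose that $H\neq G$. Choose a non-trivial continuous character $\psi$ of $G$ which is trivial on $H$. Then $\chi=\psi\circ\varphi:M\to\T$ is a non-trivial homomorphism. If $m_k\in M$ and $m_k\to1$, then every cluster point of $(\varphi(m_k))$ lies in $H$, so $\chi(m_k)\to1$.

We claim that $\chi$ has a limit at every $p\in P_*$. Given $\varepsilon>0$, let $V$ be an open neighbourhood of $1$ in $P$ such that $|\chi-1|<\varepsilon$ on $V\cap M$. By (b), there is $m_0\in M$ with $m_0p\in V$. Then $W=\{q\in P:\,m_0q\in V\}$ is a neighbourhood of $p$, and $|\chi(m)-\chi(m_0)^{-1}|<\varepsilon$ for all $m\in W\cap M$. This proves the claim.

Hence $\chi$ extends to a continuous map $\chi:P_*\to\T$. By (a) and the density of $M$, used in one variable at a time, $\chi(pq)=\chi(p)\chi(q)$ for all $p,q\in P_*$. By (c), we can write $\chi=e^{iL}$ with $L:P_*\to\R$ continuous and $L(1)=0$. For fixed $p$, the continuous function $q\mapsto L(pq)-L(p)-L(q)$ takes its values in $2\pi\Z$ and vanishes at $q=1$, so it vanishes on $P_*$. Proposition \ref{prop-key} gives $L=0$. Thus $\chi$ is trivial, a contradiction.
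\end{proof}

If $a\in\C^*$ and $|a|\ne1$, we write $a^{\Z}=\{a^j:\,j\in\Z\}$. The quotient $\C^*/a^{\Z}$ is a compact metrizable group.

\begin{corollary}\label{cor-discrete}
The vector $x$ is $a^{\Z}$-supercyclic for every $a\in\C^*$ with $|a|\neq1$. Moreover, for every compact $K\subset\C^*$, the set $\{cT^nx:\,c\in\C^*\setminus K,\,n\ge0\}$ is dense in $X$.
\end{corollary}

\begin{proof}
We apply Proposition \ref{prop-group} to the map which sends $cz^n$ to the class of $c$ in $\C^*/a^{\Z}$. For each $p\in P$, it provides monomials $c_kz^{n_k}\to p$ and integers $j_k$ with $a^{j_k}/c_k\to1$. Then $a^{j_k}T^{n_k}x\to p(T)x$, which proves the first assertion. For the second one, choose $b>1$ such that $1/b<|c|<b$ on $K$, and let $a=b^2$. The set $ba^{\Z}$ does not meet $K$, and $\orb(ba^{\Z}x,T)$ is dense.
\end{proof}

\begin{proof}[Proof of {\rm (i)}$\Rightarrow${\rm (ii)} in Theorem A (1)]
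Let $\Gamma\subset K\Lambda$ with $K\subset\C^*$ compact. Suppose that $\sigma_p(T^*)=\emptyset$ and that $\orb(\Gamma x,T)$ is dense in a non-empty open set $U$. By (F1), $x$ is supercyclic, so Corollary \ref{cor-discrete} applies. Define
\[
E=\bigcap_{n\ge0}\aorb(\Lambda T^nx,T)\qquad\text{and}\qquad\Sigma=\{c\in\C^*:\,cE\subset E\}.
\]
We shall prove that $E=X$. The set $E$ is closed and $T$-invariant. The set $\Sigma$ is a closed subsemigroup of $\C^*$ containing $1$, and it contains $\Lambda$ because $\Lambda$ is a semigroup. By (F3) and the compactness of $K$, we have $U\subset KE$. Moreover,
\begin{equation}\label{eq-sigma}
c\in\C^*,\ n\ge0,\ cT^nx\in E\quad\Longrightarrow\quad c\in\Sigma.
\end{equation}
Indeed, in this case $c\orb(\Lambda T^nx,T)\subset E$, so that $cE\subset c\,\aorb(\Lambda T^nx,T)\subset E$.

Fix a vector $y=c_0T^mx\in U$ with $c_0\in\C^*$. As $y\in KE$, we have $bT^mx\in E$ for some $b\in\C^*$, and therefore
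\begin{equation}\label{eq-inE}
b\,\orb(\Sigma\,T^mx,T)\subset E.
\end{equation}

We first show that $\Sigma$ has elements on both sides of the unit circle. By the second assertion of Corollary \ref{cor-discrete}, there is a sequence $(c_kT^{n_k}x)_{k\ge1}$ in $U$ which converges to $y$, with $c_k\in\C^*$, and such that either $|c_k|\to\infty$ or $|c_k|\to0$. Since $y\ne0$, no value of $n_k$ occurs infinitely often, so $n_k\to\infty$. From $U\subset KE$ and \eqref{eq-sigma} we get $c_k\in K\Sigma$. Hence $\Sigma$ contains an element $a$ with $|a|>1$ in the first case and $|a|<1$ in the second case.

Let $r>0$, and write $rc_k=a^{j_k}d_k$ with $j_k\in\Z$ and $|d_k|$ between $1$ and $|a|$. In both cases $j_k\to+\infty$. Along a subsequence we have $d_k\to d$, and then
\[
ba^{j_k}T^{n_k}x=\frac{br}{d_k}\,c_kT^{n_k}x\longrightarrow\frac{brc_0}{d}\,T^mx.
\]
By \eqref{eq-inE}, the left-hand side lies in $E$ for large $k$. So $brc_0/d\in\Sigma$ by \eqref{eq-sigma}. Here $r>0$ is arbitrary, while $|d|$ stays between $1$ and $|a|$. Thus there is $a'\in\Sigma$ such that $\log|a'|$ and $\log|a|$ have opposite signs.

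In the compact group $\C^*/a^{\Z}$, some sequence of powers of the class of $a'$, with exponents $l_k\to+\infty$, tends to the identity. This means that $(a')^{l_k}a^{i_k}\to1$ for some integers $i_k$. Comparing moduli, we see that $i_k\to+\infty$. Therefore $a^{-1}=\lim_k(a')^{l_k}a^{i_k-1}$ belongs to $\Sigma$, and $a^{\Z}\subset\Sigma$. By \eqref{eq-inE}, $E$ contains $b\,\orb(a^{\Z}T^mx,T)$, which is dense by Corollary \ref{cor-discrete} and (F3). Hence $E=X$ and $x$ is $\Lambda$-supercyclic.
\end{proof}

When $T^*$ has an eigenvalue, we only need the following known result \cite[Corollary 4.2]{Sh}.

\begin{lemma}[Shkarin]\label{lem-shkarin}
Let $x$ be a supercyclic vector for $T\in L(X)$, let $g$ be an element of a compact group, and let $G$ be the closure of $\{g^n:\,n\ge0\}$. Then $\{(cT^nx,g^n):\,c\in\C,\,n\ge0\}$ is dense in $X\times G$.
\end{lemma}

\begin{proof}[Proof of Theorem A (2)]
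By (F1), $x$ is supercyclic. Let $f\ne0$ satisfy $T^*f=\alpha f$. The vectors $x$ and $Tx$ are supercyclic and $\ker f$ is invariant, so $f(x)\neq0$ and $\alpha\ne0$. We normalize $f$ by $f(x)=1$. Then $f$ maps $\orb(\Lambda x,T)$ onto $D=\{\lambda\alpha^n:\,\lambda\in\Lambda,\,n\ge0\}$, so the density of $D$ is necessary.

Conversely, suppose that $D$ is dense in $\C$. If $|\alpha|=1$, let $g=\alpha\in\T$. If $|\alpha|\ne1$, the density of $D$ provides $a\in\Lambda$ such that $\log|a|$ and $\log|\alpha|$ have opposite signs, and we let $g$ be the class of $\alpha$ in $\C^*/a^{\Z}$.

Fix $\lambda\in\Lambda$, $l\ge0$, and $y\in X$ with $f(y)=\alpha^l$. By Lemma \ref{lem-shkarin}, there are $c_k$ and $n_k$ with $c_kT^{n_k}x\to y$ and $g^{n_k}\to g^l$. As in (F3), we may assume that $n_k\to\infty$. Applying $f$ gives $c_k\alpha^{n_k}\to\alpha^l$. There are also $a_k\in\Lambda\cup\{1\}$ with $a_k\alpha^{n_k}\to\alpha^l$. Indeed, if $|\alpha|=1$ we take $a_k=1$. Otherwise $a^{j_k}\alpha^{n_k}\to\alpha^l$ for some integers $j_k$, which must tend to $+\infty$, and we take $a_k=a^{j_k}$ for large $k$.

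It follows that $a_k/c_k\to1$ and $\lambda a_kT^{n_k}x\to\lambda y$. Hence $\aorb(\Lambda x,T)$ contains $f^{-1}(D)$, which is dense because $f$ is an open map.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-annulus}]
By Theorem A (1) with $\Lambda=\{1\}$, there are $f\ne0$ and $\alpha\in\C$ with $T^*f=\alpha f$. The set $\orb(\Gamma x,T)$ is dense in a non-empty open set $U$, which we may shrink so that $|f|$ is bounded and bounded away from $0$ on $U$. By (F3), $U$ contains vectors $\gamma T^nx$ with $\gamma\in\Gamma$ and $n$ arbitrarily large. Since $f(\gamma T^nx)=\gamma\alpha^nf(x)$, this forces $f(x)\neq0$ and $|\alpha|=1$.

So $|f|$ maps $\orb(\Gamma x,T)$ onto $|f(x)|\,|\Gamma|$. This set is dense in the open set $|f|(U)$, so $|\Gamma|$ is somewhere dense. It is also bounded, so $\orb(\Gamma x,T)$ is not dense.
\end{proof}

\section{Proof of Theorem B}

We begin with the sufficiency, which for Banach spaces goes back to \cite{CE}. Suppose that $C\setminus\{0\}\subset\bigcup_{i=1}^N\Gamma_ix_i$ with $\Gamma_i\preceq\{1\}$, and that $\orb(C,T)$ is somewhere dense. Then some $\orb(\Gamma_ix_i,T)$ is somewhere dense. If $x_i$ is not hypercyclic, Corollary \ref{cor-annulus} shows that $|\Gamma_i|$ is somewhere dense and that $T^*f=\alpha f$ for some $f\neq0$ and $\alpha\in\T$. Then $f$ is bounded on $\orb(C,T)$, so this set is not dense. This proves the sufficiency in both (1) and (2).

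For the necessity we conjugate model operators, as in \cite{CE}. Our models have the form $\mu\oplus S$ on $\C\oplus Y$. Such operators are familiar from \cite{BBP,CM}, and their advantage here is that they exist on every space. Recall that $S\in L(Y)$ is \emph{mixing} if for all non-empty open sets $U,V\subset Y$ we have $S^n(U)\cap V\ne\emptyset$ for all large $n$. Every separable infinite-dimensional Fr\'echet space supports a mixing operator \cite[Chapter 8]{GEP}. We need three lemmas.

\begin{lemma}\label{lem-S}
Let $Y$ be a separable infinite-dimensional Fr\'echet space, let $y_k\to y\neq0$ in $Y$, and let $n_k\to\infty$. Let $(a_k)$ be a complex sequence and $D$ its set of cluster values. Then there is $S\in L(Y)$ such that the closure of $\{(a_k,S^{n_k}y_k):\,k\ge1\}$ contains $D\times Y$.
\end{lemma}

\begin{proof}
Let $S_0\in L(Y)$ be mixing and let $g\in Y^*$ satisfy $g(y)=1$. For $w\in Y$, put $A_wv=v+g(v)w$. The operator $A_w$ is invertible when $g(w)\ne-1$. For an open set $W\subset\C$ which meets $D$ and a non-empty open set $V\subset Y$, consider the open set
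\[
O(W,V)=\{w\in Y:\ a_k\in W\text{ and }S_0^{n_k}A_wy_k\in V\text{ for some }k\}.
\]
This set is dense. Indeed, given $w\in Y$, there are $v_k\to y+w$ with $S_0^{n_k}v_k\in V$ for large $k$, because $S_0$ is mixing. The vectors $w_k=(v_k-y_k)/g(y_k)$ tend to $w$ and satisfy $A_{w_k}y_k=v_k$. So $w_k\in O(W,V)$ for infinitely many $k$.

Let $W$ and $V$ run through countable bases. By the Baire Category Theorem, some $w$ with $g(w)\neq-1$ belongs to all the sets $O(W,V)$. We take $S=A_w^{-1}S_0A_w$.
\end{proof}

\begin{lemma}\label{lem-mu}
Let $(\varepsilon_k)\subset\C^*$ satisfy $|\varepsilon_k|\to0$ or $|\varepsilon_k|\to\infty$. Then there are $\mu\in\C^*$ and increasing sequences of positive integers $(k_j)$ and $(n_j)$ such that every complex number is a cluster value of $(\mu^{n_j}\varepsilon_{k_j})_j$.
\end{lemma}

\begin{proof}
Write $\varepsilon_k=e^{-b_k}$, so that $\re b_k\to\pm\infty$. Let $\Pi$ be the half-plane $\{\pm\re w>0\}$, with the same sign. Given $w\in\Pi$ and $d\in\C$, put $m_k=\lfloor\re b_k/\re w\rfloor$, which tends to $+\infty$. Choose $l_k\in\Z$ such that $m_kw-b_k-2\pi il_k$ stays bounded. Then
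\[
w_k:=\frac{b_k+2\pi il_k+d}{m_k}\longrightarrow w\qquad\text{and}\qquad e^{m_kw_k}\varepsilon_k=e^d.
\]
Hence, for every non-empty open set $W\subset\C$ and every $N\ge1$, the open set
\[
\{w\in\Pi:\ e^{nw}\varepsilon_k\in W\text{ for some }n,k\ge N\}
\]
is dense in $\Pi$. By the Baire Category Theorem, some $w$ lies in all these sets. We put $\mu=e^w$ and choose $(k_j,n_j)$ inductively, so that each member of a countable base of $\C$ is visited infinitely often.
\end{proof}

The third lemma is trivial in a Banach space, where one takes the given norm for both $p_0$ and $p$.

\begin{lemma}\label{lem-dichotomy}
Let $p_0$ be a continuous norm on $X$ and let $(x_k)\subset X\setminus\{0\}$. Then one of the following holds:
\begin{enumerate}
\item for some continuous seminorm $p$, the set $\{x_k/p(x_k):\,p(x_k)\ne0\}$ is not totally bounded with respect to $p$;
\item a subsequence of $(x_k/p_0(x_k))$ converges in $X$, necessarily to a non-zero vector.
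\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails. We may assume that $p_0(x_k)=1$ for all $k$. Fix a free ultrafilter $\mathcal U$ on the set of indices and consider the linear subspace
\[
W=\{f\in X^*:\ \lim\nolimits_{\mathcal U}|f(x_k)|<\infty\}.
\]
For a continuous seminorm $r$, let $W_r=\{f\in W:\,|f|\le r\}$ and $q_r=\sup_{f\in W_r}|f|$. Then $q_r$ is a seminorm and $q_r\le r$.

We claim that $\lim_{\mathcal U}q_r(x_k)<\infty$. Otherwise, put $u_k=x_k/q_r(x_k)$ whenever this makes sense. Since (1) fails for $p=q_r$, there is $I\in\mathcal U$ such that $q_r(u_k-u_l)<1/4$ for all $k,l\in I$. Fix $l\in I$ and $f\in W_r$ with $|f(u_l)|>1/2$. Then $|f(x_k)|\ge q_r(x_k)/4$ for all $k\in I$, which contradicts $f\in W$.

By the claim, $W_r=\{f\in X^*:\,|f|\le q_r\}$, and this set is weak$^*$ closed. According to the Krein-\v{S}mulian Theorem \cite[IV.6.4]{Sch}, a convex subset of the dual of a Fr\'echet space is weak$^*$ closed as soon as its intersection with the polar of each neighbourhood of $0$ is. So $W$ is weak$^*$ closed. It contains all functionals dominated by $p_0$, and these separate the points of $X$. Hence $W=X^*$, and $q_r=r$ by the Hahn-Banach Theorem.

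Thus, for every continuous seminorm $r\ge p_0$, the numbers $r(x_k)$ have a finite limit along $\mathcal U$, while the vectors $x_k/r(x_k)$ form an $r$-totally bounded set. Therefore $(x_k)$ is Cauchy along $\mathcal U$. Since $X$ is complete and metrizable, (2) follows.
\end{proof}

An operator whose adjoint has an eigenvalue is never hypercyclic. So the next proposition gives the necessity in Theorem B (1).

\begin{proposition}\label{prop-subset}
Suppose that $X$ admits a continuous norm $p_0$ and that $C\setminus\{0\}$ is not covered by finitely many vector annuli. Then there is $T\in L(X)$ such that $\orb(C,T)$ is dense and $\sigma_p(T^*)\ne\emptyset$.
\end{proposition}

\begin{proof}
We first check that $C$ contains a sequence $(x_k)$ of one of three types:
\begin{enumerate}[(I)]
\item $x_k=t_ku_k$, where $u_k\to u\ne0$, $t_k\in\C^*$, and $|t_k|\to0$ or $|t_k|\to\infty$;
\item $x_k\to x\ne0$, and $x_k\notin\C x$ for all $k$;
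\item for some continuous seminorm $p$, we have $p(x_k)>0$ for all $k$, and the vectors $u_k=x_k/p(x_k)$ satisfy $\inf_{k\ne l}p(u_k-u_l)>0$.
\end{enumerate}
If $C$ lies in finitely many lines, then its intersection with one of them contains a sequence of type (I). Otherwise $C$ contains a sequence of pairwise linearly independent vectors $x_k$, to which we apply Lemma \ref{lem-dichotomy}. The first alternative gives a subsequence of type (III). In the second one, we pass to a further subsequence along which $p_0(x_k)$ converges in $[0,\infty]$. We obtain type (I) if the limit is $0$ or $\infty$. Otherwise we obtain type (II), after removing at most one term.

In each case we shall choose $f\in X^*$ and $e\in X$ with $f(e)=1$, and write $X=\C e\oplus Y$ with $Y=\ker f$.

\medskip
\noindent\emph{Type} (I). Choose $f$ with $f(u)=1$, and $e\neq u$ with $f(e)=1$. For large $k$ we have $\varepsilon_k:=f(x_k)\ne0$ and $x_k=\varepsilon_k(e+y_k)$, where $y_k\in Y$ and $y_k\to u-e\neq0$. Moreover $|\varepsilon_k|$ tends to $0$ or to $\infty$. By Lemmas \ref{lem-mu} and \ref{lem-S}, after passing to a subsequence, there are $\mu\in\C^*$, integers $n_k$ and $S\in L(Y)$ such that
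\begin{equation}\label{eq-pair}
\{(\mu^{n_k}\varepsilon_k,\,S^{n_k}y_k):\,k\ge1\}\ \text{ is dense in }\C\times Y.
\end{equation}
Define $T(te+y)=\mu(te+Sy)$ for $t\in\C$ and $y\in Y$. Then $T^*f=\mu f$, and the vectors $T^{n_k}x_k=\mu^{n_k}\varepsilon_k(e+S^{n_k}y_k)$ are dense in $X$.

\medskip
\noindent\emph{Type} (II). Consider the Banach space of $p_0$-bounded functionals which vanish at $x$. For each $k$, those which also vanish at $x_k$ form a proper closed subspace, because $p_0$ is a norm. By the Baire Category Theorem, there is $f\in X^*$ with $f(x)=0$ and $\varepsilon_k:=f(x_k)\ne0$ for all $k$. Then $x_k=\varepsilon_ke+y_k$, where $\varepsilon_k\to0$ and $y_k\to x\neq0$ in $Y$. As before we obtain \eqref{eq-pair} along a subsequence. This time we define $T(te+y)=\mu te+Sy$. Then $T^*f=\mu f$, and the vectors $T^{n_k}x_k=\mu^{n_k}\varepsilon_ke+S^{n_k}y_k$ are dense in $X$.

\medskip
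\noindent\emph{Type} (III). Let $F$ be the Banach space of $p$-bounded functionals, with norm $\|g\|=\sup_{p(v)\le1}|g(v)|$. By the Hahn-Banach Theorem, we may view $(u_k)$ as a separated sequence of unit vectors in $F^*$. Let $\xi\in F^*$ be a weak$^*$ cluster point of this sequence, and let $F_0=\ker\xi$. Then
\begin{equation}\label{eq-liminf}
\liminf_{k\to\infty}|g(u_k)|=0\quad\text{for every }g\in F_0.
\end{equation}
The norm of the restriction of $u_k$ to $F_0$ is $\dist(u_k,\C\xi)$. This distance cannot tend to $0$ along a subsequence, since $(u_k)$ is bounded and has no convergent subsequence in $F^*$. So, after removing finitely many terms, there are $\kappa>0$ and $g_k\in F_0$ with $g_k(u_k)=1$ and $\|g_k\|\le\kappa$.

Choose $f\in F_0\setminus\{0\}$ and a mixing operator $S$ on $Y$, and put $T_0(te+y)=2te+Sy$. For every $y\in Y$ and every non-empty open set $V\subset X$,
\begin{equation}\label{eq-J}
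\text{there are $h_n\to0$ in $X$ such that $T_0^n(y+h_n)\in V$ for large $n$.}
\end{equation}
Indeed, $V$ contains a set $te+V'$ with $V'$ open and non-empty in $Y$. We take $h_n=2^{-n}te+h_n'$, where $h'_n\to0$ in $Y$ and $S^n(y+h_n')\in V'$ for large $n$.

Let $\mathcal B$ be the space of all $R\in L(X)$ such that
\[
\|R\|_r:=\sup_{p(v)\le1}r(Rv)<\infty
\]
for every continuous seminorm $r$, and such that $f\circ R\in F_0$. With these seminorms, $\mathcal B$ is a Fr\'echet space. Consider the non-empty open set $\Omega=\{R\in\mathcal B:\,\|R\|_p<1\}$. For $R\in\Omega$ we have $\|R^n\|_r\le\|R\|_r\|R\|_p^{n-1}$, so the Neumann series shows that $I+R$ is invertible in $L(X)$.

For a non-empty open set $V\subset X$, the set
\[
O(V)=\{R\in\mathcal B:\ T_0^n(I+R)x_k\in V\text{ for some }n,k\}
\]
is open. We show that it is dense in $\mathcal B$. Fix $R\in\mathcal B$, a continuous seminorm $r$, and $\delta>0$. Since $f+f\circ R\in F_0$, \eqref{eq-liminf} provides an index $k$ such that $\eta:=f(u_k+Ru_k)$ satisfies $r(\eta e)<\delta$. The vector $y=(I+R)x_k-p(x_k)\eta e$ lies in $Y$. By \eqref{eq-J}, there are $n$ and $h\in X$ with $r(h)<\delta$ and $T_0^n(y+p(x_k)h)\in V$. Define
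\[
R'v=Rv+g_k(v)(h-\eta e).
\]
Then $R'\in\mathcal B$, because $g_k\in F_0$. We have $\|R'-R\|_r\le2\kappa\delta$ and $(I+R')x_k=y+p(x_k)h$. Hence $R'\in O(V)$, and $O(V)$ is dense.

By the Baire Category Theorem, some $R\in\Omega$ belongs to $O(V)$ for every $V$ in a countable base of $X$. Let $T=(I+R)^{-1}T_0(I+R)$. Then $\orb(C,T)$ is dense and $2\in\sigma_p(T^*)$.
\end{proof}

\begin{proof}[End of the proof of Theorem B]
It remains to prove the necessity in (2). A Bourdon-Feldman subset $C$ is a hypercyclic subset. By (1), after shrinking the sets of scalars, we can write $C\setminus\{0\}=\bigcup_{i=1}^N\Gamma_ix_i$ with $x_i\ne0$ and $\Gamma_i\preceq\{1\}$. Suppose that some $|\Gamma_i|$ is dense in a non-empty open interval $I\subset(0,\infty)$.

Choose $f\in X^*$ and $e\ne x_i$ with $f(x_i)=f(e)=1$, and put $Y=\ker f$ and $y=x_i-e$. Let $\zeta\in\T$ not be a root of unity. By Lemma \ref{lem-S}, there is $S\in L(Y)$ such that $\{(\zeta^k,S^ky):\,k\ge1\}$ is dense in $\T\times Y$. Define $T(te+v)=\zeta(te+Sv)$ for $t\in\C$ and $v\in Y$. Then $T^k(\gamma x_i)=\gamma\zeta^k(e+S^ky)$ for $\gamma\in\Gamma_i$, so $\aorb(C,T)$ contains the open set $\{v\in X:\,|f(v)|\in I\}$. But $T^*f=\zeta f$, so $T$ is not hypercyclic. This is a contradiction.
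\end{proof}

\begin{remark}\label{rem-omega}
Theorem B fails in the Fr\'echet space $\C^{\N}$, which has no continuous norm. Let $C$ be its canonical basis and suppose that $\orb(C,T)$ is dense. Every continuous functional takes only finitely many values on $C$. If $T^*f=\alpha f$ with $f\ne0$, then $f(\orb(C,T))$ would be a finite union of geometric sequences and would be dense in $\C$, which is impossible. So $\sigma_p(T^*)=\emptyset$. Herzog and Lemmert \cite{HL} proved that every operator on $\C^{\N}$ with this property is hypercyclic. Thus $C$ is a hypercyclic subset, although it is not covered by finitely many vector annuli.
\end{remark}

\section{Proof of Theorem C}

\begin{proof}[Proof of {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iii)}]
Let $(u,v)$ be a supercyclic vector for $T\oplus T$. Suppose that $T$ is $\Gamma$-supercyclic and that $\Gamma\subset K\Lambda$ with $K\subset\C^*$ compact. Let $Z$ be the closure in $X\times X$ of
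\[
\{(w,\lambda T^nw):\ w\in X,\ \lambda\in\Lambda,\ n\ge0\}.
\]
This set is invariant under $T\oplus T$ and under multiplication by scalars.

By (F3), the $\Gamma$-supercyclic vectors are dense. So there are $w_k\to u$, $\kappa_k\in K$, $\lambda_k\in\Lambda$ and $n_k\ge0$ with $\kappa_k\lambda_kT^{n_k}w_k\to v$. We may assume that $\kappa_k\to\kappa\in K$, and then $(u,v/\kappa)\in Z$. The invertible operator $I\oplus\kappa^{-1}I$ commutes with $T\oplus T$, so $(u,v/\kappa)$ is supercyclic for $T\oplus T$. Hence $Z=X\times X$, and $T$ is $\Lambda$-supercyclic by (F2). This proves (ii).

If $\Lambda\cup(-\Lambda)=\C^*$ then $\C^*\preceq\Lambda$, so (ii) implies (iii).
\end{proof}

\begin{proof}[Proof of {\rm (iii)}$\Rightarrow${\rm (i)} when $X$ is a Banach space and $\|T\|<1$]
Let $x$ be supercyclic for $T$, let $U_k$ be the open ball with centre $x$ and radius $1/k$, and put
\[
N_k=\{c\in\C^*:\ cT^n(U_k)\cap U_k\ne\emptyset\text{ for some }n\ge0\}.
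\]
We claim that $N_k\cap(-N_k)\neq\emptyset$. Otherwise $\Lambda=\C^*\setminus N_k$ satisfies $\Lambda\cup(-\Lambda)=\C^*$. By (iii) and (F3), $U_k$ then contains a $\Lambda$-supercyclic vector $w$. Since $\orb(\Lambda w,T)$ meets $U_k$, we get $\Lambda\cap N_k\ne\emptyset$, which is absurd.

By the claim, there are $c_k\in\C^*$, integers $n_k,m_k\ge0$ and vectors $u_k\to x$ and $u_k'\to x$ such that
\[
c_kT^{n_k}u_k\to x\qquad\text{and}\qquad -c_kT^{m_k}u_k'\to x.
\]
Replacing $c_k$ by $-c_k$ and exchanging the two roles when necessary, we may assume that $n_k\le m_k$. After passing to a subsequence, $m_k-n_k$ is constant or tends to $\infty$. So $T^{m_k-n_k}$ converges in norm to an operator $Q$ which commutes with $T$, and either $Q=I$ or $\|Q\|<1$. In both cases $I+Q$ is invertible, so $(I+Q)x$ is supercyclic for $T$.

Put $R_k=c_kT^{m_k}$. Let $Z$ be the set of pairs $(u,v)\in X\times X$ whose distance to the graph of $R_k$ tends to $0$ as $k\to\infty$. This is a closed linear subspace, invariant under $T\oplus T$. Since $R_ku_k\to Qx$ and $R_ku_k'\to-x$, it contains $(x,Qx)$ and $(x,-x)$. Therefore it contains $(0,(I+Q)x)$, and hence $\{0\}\times X$. It then contains $(x,0)$, and hence $X\times\{0\}$. Thus $Z=X\times X$.

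This means that for all $u,v\in X$ there are $w_k\to u$ with $R_kw_k\to v$, along the whole sequence. We apply this in each of the two coordinates. By (F2), used for the family $\{R_k\oplus R_k:\,k\ge1\}$, the operator $T\oplus T$ is supercyclic.
\end{proof}

\begin{proof}[Proof of the last assertion]
Following the work of De la Rosa and Read \cite{dlRR}, Bayart and Matheron \cite{BM07} constructed a hypercyclic operator $T_0$ on $\ell^2$ such that $T_0\oplus T_0$ is not hypercyclic. Grivaux \cite{Gr} showed that if $T_0$ is hypercyclic and $T_0\oplus T_0$ is cyclic, then $T_0\oplus T_0$ is hypercyclic. So in this example $T_0\oplus T_0$ is not cyclic. The operator $T=T_0/(2\|T_0\|)$ is supercyclic, it satisfies $\|T\|<1$ and $\sigma_p(T^*)=\emptyset$, and it fails (i). Hence it fails (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Abbar and Y.~Kuznetsova.
\newblock $\Gamma$-supercyclicity of families of translates in weighted $L^p$-spaces on locally compact groups.
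\newblock {\em J. Math. Anal. Appl.}, 495, 2021.

\bibitem{BM07}
F.~Bayart and \'E.~Matheron.
\newblock Hypercyclic operators failing the Hypercyclicity Criterion on classical Banach spaces.
\newblock {\em J. Funct. Anal.}, 250:426--441, 2007.

\bibitem{BM}
F.~Bayart and \'E.~Matheron.
\newblock {\em Dynamics of Linear Operators}.
\newblock Cambridge University Press, 2009.

\bibitem{BBP}
T.~Berm\'udez, A.~Bonilla, and A.~Peris.
\newblock $\mathbb C$-supercyclic versus $\mathbb R^+$-supercyclic operators.
\newblock {\em Arch. Math. (Basel)}, 79:125--130, 2002.

\bibitem{BF}
P.~S. Bourdon and N.~S. Feldman.
\newblock Somewhere dense orbits are everywhere dense.
\newblock {\em Indiana Univ. Math. J.}, 52:811--819, 2003.

\bibitem{CE}
S.~Charpentier and R.~Ernst.
\newblock Hypercyclic subsets.
\newblock {\em J. Anal. Math.}, 2020. Numbering as in arXiv:1711.10932.

\bibitem{CEM}
S.~Charpentier, R.~Ernst, and Q.~Menet.
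\newblock $\Gamma$-supercyclicity.
\newblock {\em J. Funct. Anal.}, 270:4443--4465, 2016. Numbering as in arXiv:1509.04912.

\bibitem{CM}
G.~Costakis and A.~Manoussos.
\newblock J-class operators and hypercyclicity.
\newblock arXiv:0704.3354.

\bibitem{dlRR}
M.~De~la~Rosa and C.~Read.
\newblock A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic.
\newblock {\em J. Operator Theory}, 61:369--380, 2009.

\bibitem{Gr}
S.~Grivaux.
\newblock Hypercyclic operators, mixing operators, and the bounded steps problem.
\newblock {\em J. Operator Theory}, 54:147--168, 2005.

\bibitem{GEP}
K.-G. Grosse-Erdmann and A.~Peris.
\newblock {\em Linear Chaos}.
\newblock Universitext. Springer, 2011.

\bibitem{HL}
G.~Herzog and R.~Lemmert.
\newblock \"Uber Endomorphismen mit dichten Bahnen.
\newblock {\em Math. Z.}, 213:473--477, 1993.

\bibitem{LM}
F.~Le\'on-Saavedra and V.~M\"uller.
\newblock Rotations of hypercyclic and supercyclic operators.
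\newblock {\em Integral Equations Operator Theory}, 50:385--391, 2004.

\bibitem{LRY}
J.~Li, Y.~Ruan, and Y.~Yang.
\newblock Weighted orbits of hypercyclic vectors on F-spaces.
\newblock arXiv:2611.04629, 2026.

\bibitem{Ma}
\'E.~Matheron.
\newblock Subsemigroups of transitive semigroups.
\newblock {\em Ergodic Theory Dynam. Systems}, 32:1043--1071, 2012.

\bibitem{PS}
A.~Peris and L.~Saldivia.
\newblock Syndetically hypercyclic operators.
\newblock {\em Integral Equations Operator Theory}, 51:275--281, 2005.

\bibitem{Sa}
H.~N. Salas.
\newblock Supercyclicity and weighted shifts.
\newblock {\em Studia Math.}, 135:55--74, 1999.

\bibitem{Sch}
H.~H. Schaefer.
\newblock {\em Topological Vector Spaces}.
\newblock Graduate Texts in Mathematics 3. Springer, 1971.

\bibitem{Sh}
S.~Shkarin.
\newblock Universal elements for non-linear operators and their applications.
\newblock {\em J. Math. Anal. Appl.}, 348:193--210, 2008. Numbering as in arXiv:1209.1222.

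\end{thebibliography}

\end{document}
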